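\documentclass{amsart}
\usepackage{amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathcal H}
\newcommand{\ve}{\varepsilon}
\newcommand{\jx}{\langle x\rangle}
\DeclareMathOperator{\sgn}{sgn}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}
\numberwithin{equation}{section}

\title[Unique continuation for the rBO equation]{Unique continuation without a sign condition and sharp well-posedness for the regularized Benjamin-Ono equation in weighted Sobolev spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the spatial decay of real solutions of the regularized Benjamin-Ono equation. It is known that a solution with nonnegative mean which lies in $L^2(|x|^5dx)$ at two times is zero. We prove, with no condition on the mean or on the size, that a solution which lies in $L^2(|x|^9dx)$ at infinitely many times of a bounded interval is zero. The number of times is optimal: for every finite set of times and every polynomial rate, some nonzero smooth solution decays at that rate at all of those times. We also show that the initial value problem is well-posed in $H^s\cap L^2(|x|^{2r}dx)$, $s,r\ge0$, exactly when $s\ge1/2$ and $r<5/2$.
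\end{abstract}

\maketitle

\section{Introduction.}

This paper concerns real solutions of the initial value problem (IVP) for the regularized Benjamin-Ono (rBO) equation
\begin{equation}\label{rBO}
\begin{cases}
\partial_tu+\partial_xu+\HH\partial_x\partial_tu+u\partial_xu=0,\qquad x,t\in\R,\\
u(x,0)=\varphi(x),
\end{cases}
\end{equation}
where $\HH$ is the Hilbert transform, with symbol $-i\sgn(\xi)$. The equation describes long internal waves in a deep two-layer fluid and is used as an alternative to the Benjamin-Ono (BO) equation, see \cite{BoKa}.

Angulo, Scialom and Banquet \cite{ASB} proved that \eqref{rBO} is globally well-posed in $H^s(\R)$ for $s>1/2$, and He and Mammeri \cite{HeMa} reached $s=1/2$. For $s<1/2$ the data-to-solution map is not $C^2$, see \cite{CaPa} and the account in \cite{Ba}. The latter paper also proves norm inflation for $s<0$.

We measure decay in the spaces
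\[
\Im_{s,r}=H^s(\R)\cap L^2_r(\R),\qquad L^2_r(\R)=L^2(\jx^{2r}dx),\qquad \jx=(1+x^2)^{1/2},
\]
with $\|f\|_{s,r}^2=\|f\|_s^2+\|f\|_{L^2_r}^2$. For the BO equation, Fonseca and Ponce \cite{FoPo}, following Iorio \cite{Io}, showed that a sufficiently regular solution which belongs to $L^2_{7/2}$ at three times is zero. Two times are not enough \cite{FLP}.

For the rBO equation, Fonseca, Rodr\'iguez-Blanco and Sandoval \cite{FRS} proved global well-posedness in $\Im_{s,r}$ for $s>1/2$ and $r<5/2$. They also proved that $u\equiv0$ if $u(0)$ and $u(t_1)$ belong to $L^2_{5/2}$ for some $t_1>0$, \emph{provided that} $\int\varphi\,dx\ge0$. The same sign condition appears in the extension to fractional dispersion by Fonseca, Ria\~no and Rodr\'iguez-Blanco \cite{FRR}. As far as we know, it has remained open whether any polynomial decay forces a solution with negative mean to vanish.

Our main purpose is to answer this question, which is done in Theorems \ref{T2} and \ref{T3}. We begin by completing the well-posedness theory.

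\begin{theorem}\label{T1}
\begin{enumerate}
\item[(i)] If $0\le r<5/2$, the IVP \eqref{rBO} is globally well-posed in $\Im_{1/2,r}$.
\item[(ii)] If $0\le s<1/2$, $r\ge0$ and $\delta>0$, there are $\varphi\in C_0^\infty(\R)$ and $t\in(0,\delta)$ such that $\|\varphi\|_{s,r}<\delta$ and $\|u(t)\|_s>1/\delta$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{T2}
Let $s>1/2$ and let $u\in C(\R;H^s)$ be a solution of \eqref{rBO}.
\begin{enumerate}
\item[(i)] If $u(t)\in L^2_{9/2}$ for infinitely many $t$ in a bounded interval, then $u\equiv0$.
\item[(ii)] There is an absolute constant $\delta_0>0$ such that, if $\|\varphi\|_{1/2}\le\delta_0$, the same holds with $L^2_{7/2}$ in place of $L^2_{9/2}$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{T3}
Let $r\ge0$, $\delta>0$ and $0<t_1<\dots<t_n$. There is $\varphi\in C_0^\infty(\R)$ with
\[
-\delta<\int\varphi\,dx<0,\qquad \|\varphi\|_{L^\infty}+\|\varphi\|_{L^2_r}<\delta,
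\]
whose solution satisfies $u(t_l)\in\Im_{s,r}$ for $l=1,\dots,n$ and every $s$.
\end{theorem}

\begin{remarks}\hskip10pt
\begin{enumerate}
\item[a)] Together with \cite{FRS}, Theorem \ref{T1} shows that for $s,r\ge0$ the IVP is well-posed in $\Im_{s,r}$ if and only if $s\ge1/2$ and $r<5/2$. The case $r=0$ of (i) is the result of \cite{HeMa}.

\item[b)] Fix $s>1/2$ and $r\ge9/2$. By Theorems \ref{T2} and \ref{T3}, for a set $S\subset[0,T]$, \emph{the condition $u(t)\in\Im_{s,r}$ for all $t\in S$ forces $u\equiv0$ if and only if $S$ is infinite}. Theorem \ref{T3} also shows that the hypothesis $\int\varphi\ge0$ of \cite{FRS} cannot be weakened to $\int\varphi>-\delta$, even if the weight and the (finite) number of times are increased. In particular, the three-time principle for the BO equation has no analogue here.

\item[c)] We do not know whether the exponent $9/2$ in Theorem \ref{T2} can be lowered to $5/2$, which would be the best possible. Proposition \ref{moments} shows that a counterexample would have to satisfy $\|u(t)\|_0^2=-2\int\varphi$ for all $t\in\R$ (compare Remark c) in \cite{FRS}). Some regularity is needed in Theorem \ref{T2}, since $-2\cdot\mathbf 1_{[0,1]}$ is a stationary solution which lies in $H^s$ for all $s<1/2$. This was observed for the BBM equation by Rosier and Zhang \cite{RoZh}.

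\item[d)] The proof of Theorem \ref{T2} combines analyticity in time, used for the BBM equation in \cite{RoZh}, with a weighted Hamiltonian of the kind used by Kwak and Mu\~noz \cite{KwMu}. The closest argument is that of Capistrano-Filho, Gonzalez Martinez and Nascimento \cite{CGN}, who use these two tools and compactness to treat BBM solutions with fixed compact support. Here the compactness has to be obtained from conserved moments. The solutions in Theorem \ref{T3} are close to a state in which a wave of depression is held at rest by a rapidly oscillating wave train.
\end{enumerate}
\end{remarks}

\section{Preliminary results}

We write $\widehat f(\xi)=\int e^{-ix\xi}f\,dx$, $D=\HH\partial_x$ and $\|f\|_s=\|(1+D)^sf\|_{L^2}$. Equation \eqref{rBO} reads
\begin{equation}\label{ode}
\partial_tu=Ag(u),\qquad g(u)=u+\tfrac12u^2,\qquad A=-\partial_x(1+D)^{-1}.
\end{equation}
The symbol of $A$ is $-i\omega(\xi)$, where $\omega(\xi)=\xi/(1+|\xi|)$. For $\pm\xi\ge0$ it holds that $\omega(\xi)=\omega_\pm(\xi):=\xi/(1\pm\xi)$. The equation is invariant under $u(x,t)\mapsto u(-x,-t)$.

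We use the following results from \cite{ASB,FRS}. If $s>1/2$, $0\le r<5/2$ and $\varphi\in\Im_{s,r}$, there is a unique solution $u\in C(\R;\Im_{s,r})$, and $\|u(t)\|_{1/2}=\|\varphi\|_{1/2}$ for all $t$.

\subsection{Quadratic equations in Banach algebras}

\begin{lemma}\label{ODE}
Let $X$ be a Banach space with a commutative product such that $\|fh\|\le R\|f\|\|h\|$. Let $L$ be a linear operator on $X$ with $\|L\|\le R$, let $|\beta|\le1$, and consider the equation $v'=L(\beta v+\frac12v^2)$.
\begin{enumerate}
\item[(i)] Each datum generates a unique maximal solution. It is real analytic in $t$ and exists as long as its norm stays bounded.
\item[(ii)] There is $C=C(R,T)$ with the following property. If $U\in C^1([0,T];X)$, $\sup\|U\|\le R$ and
\[
\eta:=\|v(0)-U(0)\|+\sup_{[0,T]}\|U'-L(\beta U+\tfrac12U^2)\|\le1/C,
\]
then $v$ exists on $[0,T]$ and $\sup_{[0,T]}\|v-U\|\le C\eta$.
\end{enumerate}
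\end{lemma}

\begin{proof}
For (i), apply Picard's iteration in the complexification of $X$, on a disc of complex times whose radius depends only on $R$ and the norm of the datum. For (ii), apply Gronwall's inequality to $v-U$ for as long as $\|v-U\|\le1$.
\end{proof}

\subsection{An algebra of functions with polynomial tails}

For an integer $k\ge0$, let $X_k$ be the space of complex functions $f$ such that $\widehat f\in L^1(\R)$ and the restrictions of $\widehat f$ to the two half-lines $\R_\pm$ belong to $H^k(\R_\pm)$. Its norm is
\[
\|f\|_{X_k}=\|\widehat f\|_{L^1}+\sum_{j=0}^k\|\partial_\xi^j\widehat f\|_{L^2(\R\setminus\{0\})}.
\]
On each half-line $\widehat f$ is $C^{k-1}$ up to the origin, so the jumps
\[
J_jf=\partial_\xi^j\widehat f(0^+)-\partial_\xi^j\widehat f(0^-),\qquad0\le j\le k-1,
\]
are continuous linear functionals on $X_k$. Their common kernel is
\[
Y_k=\{f\in L^2_k:\widehat f\in L^1\}.
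\]
On $Y_k$ the norm is equivalent to $\|\widehat f\|_{L^1}+\|f\|_{L^2_k}$, and multiplication by $e^{iKx}$, $K\in\R$, is an isometry. If $s>1/2$, then $H^s\subset X_0$ and $\Im_{s,k}\subset Y_k$.

\begin{lemma}\label{algebra}
\begin{enumerate}
\item[(i)] $A$ is bounded on $X_k$, $X_k$ is an algebra, and $Y_k$ is a closed ideal in it. For $k\ge1$,
\begin{equation}\label{tame}
\|fh\|_{X_k}\le c\|f\|_{X_k}\|h\|_{X_{k-1}}.
\end{equation}
\item[(ii)] If $s>1/2$, $k\ge2$ and $\varphi\in\Im_{s,k}$, the solution of \eqref{rBO} is a real analytic map from $\R$ to $X_k$, and $J_0u(t)=J_1u(t)=0$ for all $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The function $\omega$ and all its derivatives are bounded on $\R_\pm$, so $A$ is bounded. If $f_0\in Y_k$ and $\widehat h\in L^1$, then $f_0h\in Y_k$ and $\|f_0h\|_{X_k}\le c\|f_0\|_{X_k}\|\widehat h\|_{L^1}$. This settles the case $k=0$ and the ideal property.

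Let $\sigma(x)=(1-ix)^{-1}$. The Fourier transform of $\sigma^{j+1}$ is $2\pi\xi^je^{-\xi}\mathbf 1_{\xi>0}/j!$. Hence the matrix $(J_l\sigma^{j+1})_{0\le l,j<k}$ is triangular and invertible, and
\[
X_k=Y_k\oplus\operatorname{span}\{\sigma,\dots,\sigma^k\}.
\]
Multiplication by $\sigma$ is bounded from $Y_{k-1}$ to $Y_k$, and therefore from $X_{k-1}$ to $X_k\subset X_{k-1}$. Thus $\|\sigma^jh\|_{X_k}\le c_j\|h\|_{X_{k-1}}$ for $j\ge1$. Decomposing $f$ gives \eqref{tame}.

(ii) Lemma \ref{ODE} gives a local analytic solution in $X_k$. It agrees with the $H^s$ solution by uniqueness in $X_0$. The $X_0$ norm is bounded on bounded time intervals. By \eqref{tame}, Gronwall's inequality and induction on $k$, so is the $X_k$ norm, and the solution is global in $X_k$.

Finally, $J_0Af=0$ and $J_1Af=-iJ_0f$ for $f\in X_k$, and $J_0(u^2)=0$ because $u^2\in L^1$. So $J_0u$ is constant, hence zero, and then the same holds for $J_1u$.
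\end{proof}

The next lemma detects one more jump at the critical weight.

\begin{lemma}\label{critical}
Let $k\ge1$ and $f\in L^2_{k+1/2}$. Suppose that $\widehat f(\xi)=p_\pm(\xi)+o(|\xi|^k)$ as $\xi\to0^\pm$, where $p_\pm$ are polynomials of degree at most $k$. Then $p_+=p_-$.
\end{lemma}

\begin{proof}
Choose $\theta\in C_0^\infty(\R)$ with $\int_0^\infty\xi^j\theta=1=-\int_{-\infty}^0\xi^j\theta$ for $0\le j\le k$. Then $\widehat\theta(y)=O(|y|^{k+1})$, so $\Theta(y)=|y|^{-k-1/2}\widehat\theta(y)$ belongs to $L^2$. As $\lambda\to\infty$,
\[
\lambda^{k+1}\int\widehat f(\xi)\theta(\lambda\xi)\,d\xi=\int|x|^{k+1/2}f(x)\,\lambda^{-1/2}\Theta(x/\lambda)\,dx\longrightarrow0,
\]
because $\lambda^{-1/2}\Theta(\cdot/\lambda)$ tends weakly to $0$ in $L^2$. If $p_+-p_-=\sum d_j\xi^j$, the left side equals $\sum d_j\lambda^{k-j}+o(1)$. Hence every $d_j$ vanishes.
\end{proof}

\subsection{Weighted estimates}

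\begin{lemma}\label{weights}
The operator $A$ is bounded on $L^2_r$ for $0\le r<5/2$. For every $r\ge0$,
\begin{equation}\label{GN}
\|f^2\|_{L^2_r}\le c_r\|f\|_{1/2}\|f\|_{L^2_r}.
\end{equation}
\end{lemma}

\begin{proof}
The first assertion is implicit in \cite{FRS}. By interpolation it suffices to take $r=2+\theta$ with $0\le\theta<1/2$. We have $(\omega\widehat f)''=\omega\widehat f''+2\omega'\widehat f'+\omega''\widehat f$. The functions $\omega$, $\omega'$ and $\sgn(\xi)\omega''$ are bounded and Lipschitz, so multiplication by them is bounded on $H^\theta$. Multiplication by $\sgn(\xi)$ is also bounded on $H^\theta$, since $\HH$ is bounded on $L^2(|x|^{2\theta}dx)$ for $0\le\theta<1/2$ \cite{HMW}.

For \eqref{GN}, take $\chi\in C_0^\infty$ equal to $1$ on $[0,1]$ and let $\chi_j=\chi(\cdot-j)$. By Sobolev's inequality and interpolation,
\[
\|\chi_jf\|_{L^4}^4\le c\|\chi_jf\|_{1/4}^4\le c\|\chi_jf\|_0^2\|\chi_jf\|_{1/2}^2\le c\|\chi_jf\|_0^2\|f\|_{1/2}^2.
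\]
Multiply by $\langle j\rangle^{2r}$ and sum over $j\in\mathbb Z$.
\end{proof}

\section{Proof of Theorem \ref{T1}}

\subsection{The endpoint $s=1/2$}

We first recall the unweighted theory. It is due to \cite{HeMa} and rests on Yudovich's argument.

Let $u,v\in C([-T,T];L^2)$ be solutions bounded by $R$ in $H^{1/2}$. Put $y=\|u-v\|_0$ and $m=|u|+|v|$. We use the inequality $\|f\|_{L^p}\le c\sqrt p\,\|f\|_{1/2}$, $p\ge2$, which follows from the Hausdorff--Young and H\"older inequalities. Since $|u-v|\le m$, it gives
\[
|y'|\le y+\|m(u-v)\|_0\le y+y^{1-1/p}\|m\|_{L^{2p+2}}^{1+1/p}\le c_R\sqrt p\,y^{1-1/p}.
\]
Hence $y(t)\le(y(0)^{1/p}+c_RT/\sqrt p)^p$. Taking $p$ large, we obtain uniqueness in this class, and we see that $\sup y\to0$ as $y(0)\to0$.

Approximating $\varphi\in H^{1/2}$ by smooth data now produces a global solution with $\|u(t)\|_{1/2}\le\|\varphi\|_{1/2}$. Uniqueness and time reversal turn this into an equality. Suppose that $\varphi_n\to\varphi$ in $H^{1/2}$ and $t_n\to t$. Then $u_n(t_n)\to u(t)$ in $L^2$ and the $H^{1/2}$ norms converge, so the convergence holds in $H^{1/2}$. Thus $u\in C(\R;H^{1/2})$ and $u_n\to u$ in $C([-T,T];H^{1/2})$.

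We now add the weight. By Lemma \ref{weights}, a solution in $C(\R;\Im_{1/2,r})$ satisfies
\begin{equation}\label{growth}
\|u(t)\|_{L^2_r}\le e^{c(1+\|\varphi\|_{1/2})|t|}\|\varphi\|_{L^2_r}.
\end{equation}
Let $u,v$ be two such solutions with data in a bounded subset of $\Im_{1/2,r}$, and let $d=u-v$. By the Cauchy--Schwarz inequality, \eqref{GN} and \eqref{growth}, on $[-T,T]$ we have
\[
\|(u+v)d\|_{L^2_r}^2\le\|(u+v)^2\|_{L^2_r}\|d^2\|_{L^2_r}\le C\|d\|_{1/2}.
\]
Since $\partial_td=A(d+\frac12(u+v)d)$, Gronwall's inequality gives
\begin{equation}\label{diff}
\sup_{[-T,T]}\|d\|_{L^2_r}\le C\Big(\|d(0)\|_{L^2_r}+\sup_{[-T,T]}\|d\|_{1/2}^{1/2}\Big).
\end{equation}
Given $\varphi\in\Im_{1/2,r}$, approximate it in that space by Schwartz functions. The corresponding solutions lie in $C(\R;\Im_{1,r})$, and by \eqref{diff} they form a Cauchy sequence in $C([-T,T];L^2_r)$. Hence $u\in C(\R;\Im_{1/2,r})$. Continuous dependence also follows from \eqref{diff}. This proves (i).

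\subsection{Norm inflation}

Write $u(x,t)=\lambda v(y,\tau)$ with $y=x/\ve$ and $\tau=\lambda t$. Then
\[
\partial_\tau v=A_\ve(\lambda^{-1}v+\tfrac12v^2),
\]
where $A_\ve$ has symbol $-i\xi/(\ve+|\xi|)$. On $H^1$ we have $\|A_\ve\|\le1$, and $A_\ve\to\HH$ strongly as $\ve\to0$. The limit equation
\begin{equation}\label{limit}
\partial_\tau U=\tfrac12\HH(U^2)
\end{equation}
is a version on the line of the quadratic Szeg\H o equation. On the circle, Thirouin \cite{Th} found rational solutions of that equation with exponentially growing norms.

Let $z(y)=(y+i)^{-1}$ and $P=\operatorname{Re}z=y/(1+y^2)$. Then
\[
P^2=\tfrac12\operatorname{Re}(z^2+iz),\qquad \HH z=-iz,\qquad \HH z^2=-iz^2,\qquad yz'=iz^2-z.
\]
It follows that $\HH(P^2)=-\frac12yP'$. So $U(y,\tau)=P(e^{-\tau/4}y)$ is a solution of \eqref{limit} in $C^1(\R;H^1)$, and
\[
\|D^sU(\tau)\|_0=e^{(1-2s)\tau/8}\|D^sP\|_0\to\infty\qquad(\tau\to\infty).
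\]

Fix $\kappa>0$ with $(1+2^{r/2})\kappa(\|P\|_1+1)<\delta$, and then $\tau_0$ with $\kappa(\|D^sU(\tau_0)\|_0-1)>1/\delta$. Put $\lambda=\kappa\ve^{s-1/2}$, which tends to infinity as $\ve\to0$. Then
\[
\partial_\tau U-A_\ve(\lambda^{-1}U+\tfrac12U^2)\to0\quad\text{in }C([0,\tau_0];H^1).
\]
By Lemma \ref{ODE}(ii) we can fix $v(0)\in C_0^\infty$ so close to $P$ in $H^1$ that $\|v-U\|_1\le1$ on $[0,\tau_0]$ for all small $\ve$.

For small $\ve$, the datum $\varphi=\lambda v(\cdot/\ve,0)$ is supported in $[-1,1]$ and $\|\varphi\|_s\le\kappa\|v(0)\|_s$. Hence $\|\varphi\|_{s,r}<\delta$. Moreover $\tau_0/\lambda<\delta$ and
\[
\|u(\tau_0/\lambda)\|_s\ge\kappa\|D^sv(\tau_0)\|_0>1/\delta.
\]
This proves (ii). \qed

\section{Proof of Theorem \ref{T2}}

We first show that decay at infinitely many times produces new conserved quantities.

\begin{proposition}\label{moments}
Let $k\ge2$ be an integer and $s>1/2$. Let $u\in C(\R;H^s)$ be a solution which belongs to $L^2_{k+1/2}$ at infinitely many times of a bounded interval. Then $u\in C^1(\R;Y_k)$ and, for all $t\in\R$,
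\begin{equation}\label{mom}
\int x^ju^2(x,t)\,dx=-2\int x^j\varphi(x)\,dx,\qquad0\le j\le k-2.
\end{equation}
\end{proposition}

\begin{proof}
Let $t_*$ be one of the given times. By Lemma \ref{algebra}, $u$ is real analytic with values in $X_k$. So are $g(t):=g(u(t))$ and $G(t)=\int_{t_*}^tg(\tau)\,d\tau$, and
\begin{equation}\label{G}
\widehat u(t)-\widehat u(t_*)=-i\omega\widehat G(t).
\end{equation}

If $f\in X_k$, then $\widehat f$ has one-sided Taylor expansions of order $k-1$ at the origin. Since $\omega(0)=0$, there are polynomials $p_\pm[f]$ of degree at most $k$ such that
\[
\omega(\xi)\widehat f(\xi)=p_\pm[f](\xi)+o(|\xi|^k),\qquad\xi\to0^\pm.
\]
Their coefficients are continuous linear functionals on $X_k$. By \eqref{G} and Lemma \ref{critical},
\begin{equation}\label{ppm}
p_+[G(t)]=p_-[G(t)]
\end{equation}
at each of the given times. These times have an accumulation point and both sides are analytic in $t$. Hence \eqref{ppm} holds for all $t\in\R$.

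Comparing the coefficients of order less than $k$, we get $J_ju(t)=J_ju(t_*)=0$ for $j<k$. Thus $u\in C^1(\R;Y_k)$. Therefore $g(t)\in Y_k$ and $\widehat g(t)\in C^{k-1}(\R)$. Let $q$ be the Taylor polynomial of $\widehat g(t)$ of degree $k-1$ at the origin. Differentiating \eqref{ppm} in $t$ gives
\[
(\omega_+-\omega_-)q=-\frac{2\xi^2}{1-\xi^2}\,q(\xi)=O(|\xi|^{k+1}).
\]
So $q=O(|\xi|^{k-1})$, that is,
\begin{equation}\label{gmom}
\int x^j\big(u+\tfrac12u^2\big)(x,t)\,dx=0,\qquad0\le j\le k-2,\quad t\in\R.
\end{equation}
The right side of \eqref{G} is then $O(|\xi|^k)$, so $\int x^ju\,dx$ is independent of $t$ for $j\le k-1$. With \eqref{gmom} this gives \eqref{mom}.
\end{proof}

Next we introduce
\[
E(t)=\int x\Big(\frac{u^2}2+\frac{u^3}6\Big)dx,\qquad F(t)=\int\jx\Big(\frac{u^2}2+\frac{u^3}6\Big)dx,\qquad h=(1+D)^{-1}g(u).
\]

\begin{lemma}\label{virial}
If $u\in C^1(\R;Y_1)$ is a real solution, then $E'=\frac12\|h\|_0^2$ and $F'\le\|h\|_0^2$.
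\end{lemma}

\begin{proof}
Write $g=g(u)$, so that $\widehat g\in H^1$. Since $\omega'=(1+|\xi|)^{-2}$, Plancherel's identity gives
\[
E'=\int xg\,Ag\,dx=-\frac1{4\pi}\int\omega\,\partial_\xi|\widehat g|^2\,d\xi=\frac1{4\pi}\int\omega'|\widehat g|^2\,d\xi=\frac12\|h\|_0^2.
\]
Next, $h$ and $h_x$ belong to $L^2_1$, and we have $\partial_tu=-h_x$ and $g=h+\HH h_x$. Hence
\[
F'=\frac12\int\frac x{\jx}h^2\,dx-\int\jx h_x\,\HH h_x\,dx.
\]
Let
\[
b(x,y)=\frac{\jx-\langle y\rangle}{x-y}=\frac{x+y}{\jx+\langle y\rangle}.
\]
Direct differentiation gives $|\partial_x\partial_yb|\le4(\jx+\langle y\rangle)^{-2}\le\jx^{-1}\langle y\rangle^{-1}$. For $h\in C_0^\infty$ we symmetrize and integrate by parts in both variables:
\[
\Big|\int\jx h_x\HH h_x\,dx\Big|=\frac1{2\pi}\Big|\iint b(x,y)h'(x)h'(y)\,dx\,dy\Big|\le\frac1{2\pi}\Big(\int\frac{|h|}{\jx}\,dx\Big)^2\le\frac12\|h\|_0^2.
\]
By density this holds whenever $h,h_x\in L^2_1$, and the lemma follows.
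\end{proof}

We now prove the theorem. Proposition \ref{moments} applies with $k=4$ in case (i) and with $k=3$ in case (ii). In both cases $\int u^2dx$ and $\int xu^2dx$ are constant in time. Put $Z(t)=\int\jx u^2dx$. By the Cauchy--Schwarz inequality and \eqref{GN} with $r=1/2$, there is an absolute constant $c_0$ such that
\begin{equation}\label{cubic}
\int\jx|u|^3dx\le c_0\|\varphi\|_{1/2}\,Z(t).
\end{equation}

We claim that $Z$ is bounded on $[0,\infty)$. In case (i) this is immediate, because $\int(1+x^2)u^2dx$ is constant. In case (ii) take $\delta_0=1/(2c_0)$. By Lemma \ref{virial}, $F-2E$ is nonincreasing. By \eqref{cubic},
\[
F-2E\ge\tfrac12Z-\int xu^2dx-\tfrac12\int\jx|u|^3dx\ge\tfrac14Z-\int x\varphi^2dx,
\]
and the claim follows.

By the claim and \eqref{cubic}, $E$ is bounded on $[0,\infty)$. Lemma \ref{virial} then gives $\int_0^\infty\|h(t)\|_0^2\,dt<\infty$, so $h(t_n)\to0$ in $L^2$ along some sequence $t_n\to\infty$. The sequence $u(t_n)$ is bounded in $\Im_{1/2,1/2}$, which embeds compactly in $L^2$. Along a subsequence it converges in $L^2$ to some $w\in H^{1/2}$, and $\|w\|_0=\|\varphi\|_0$. Also $g(u(t_n))=(1+D)h(t_n)\to0$ in $H^{-1}$. Hence $g(w)=0$, that is, $w(x)\in\{0,-2\}$ almost everywhere.

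It is well known that such a function in $H^{1/2}$ is zero. Here is a proof. The function
\[
d(y)=\|w(\cdot+y)-w\|_0^2=2\|w(\cdot+y)-w\|_{L^1}
\]
is subadditive. By dominated convergence,
\[
\frac{d(y)}{|y|}=\frac1{2\pi}\int\frac{|e^{iy\xi}-1|^2}{|y|}\,|\widehat w(\xi)|^2d\xi\to0\qquad(y\to0),
\]
since the integrand is at most $2|\xi||\widehat w|^2$. Thus $d(y)\le n\,d(y/n)\to0$ as $n\to\infty$. So $w$ is constant, and therefore $w=0$. We conclude that $\varphi=0$. \qed

\section{Proof of Theorem \ref{T3}}

Fix an integer $k\ge\max\{r,3\}$. Write $X=X_k$, $Y=Y_k$, $T=t_n$ and $N=n(k-2)$. For $v\in C([0,T];X)$ define
\[
\Gamma v=\big(i^{j+1}J_jv(t_l)\big)_{1\le l\le n,\ 2\le j\le k-1}\in\mathbb C^N.
\]
If $v$ is real, then $\widehat v(-\xi)=\overline{\widehat v(\xi)}$, and so $\Gamma v\in\R^N$. By Lemma \ref{algebra}(ii), a solution with datum in $C_0^\infty$ lies in $L^2_k$ at the times $t_1,\dots,t_n$ as soon as $\Gamma u=0$. We shall solve these $N$ equations by Brouwer's theorem.

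\subsection{A surjectivity lemma}

Let $\psi(x)=e^{-x^2/2}$, and let $\mathcal S_0$ be the space of functions $f$ with $\widehat f\in C_0^\infty(\R\setminus\{0\})$. The group $e^{tA}$ preserves $\mathcal S_0$, and $\mathcal S_0\subset Y$. For $f\in\mathcal S_0$ put
\[
v_f(t)=\int_0^te^{(t-\tau)A}A\big(\psi\,e^{\tau A}f\big)\,d\tau,\qquad\mathcal Lf=\Gamma v_f,
\]
\[
\mathcal Q(f)=\frac12\,\Gamma\Big(\int_0^te^{(t-\tau)A}A\big[(e^{\tau A}f)^2\big]\,d\tau\Big).
\]

\begin{lemma}\label{onto}
$\mathcal L$ maps the real elements of $\mathcal S_0$ onto $\R^N$.
\end{lemma}

\begin{proof}
Otherwise there are numbers $\alpha_{lj}$, not all zero, such that $\sum\alpha_{lj}J_jv_f(t_l)=0$ for all real $f\in\mathcal S_0$. By linearity this holds for all $f\in\mathcal S_0$.

Take $\widehat f\in C_0^\infty(0,\infty)$. For $\xi>0$ write $\lambda=\omega(\xi)\in(0,1)$, so that $\xi=\lambda/(1-\lambda)$. Carrying out the time integral, we find for small $|\eta|$ that
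\[
\widehat{v_f}(t,\eta)=\frac1{\sqrt{2\pi}}\int\widehat f(\xi)e^{-\xi^2/2}\,\frac{\omega(\eta)}{\lambda-\omega(\eta)}\big(e^{-it\lambda}-e^{-it\omega(\eta)}\big)e^{\xi\eta-\eta^2/2}\,d\xi.
\]
Moreover
\[
\frac{\omega_+(\eta)}{\lambda-\omega_+(\eta)}-\frac{\omega_-(\eta)}{\lambda-\omega_-(\eta)}=\frac{-2\lambda\eta^2}{(\lambda-\eta)^2-\lambda^2\eta^2}.
\]
It follows that
\[
J_jv_f(t)=\frac1{\sqrt{2\pi}}\int\widehat f(\xi)e^{-\xi^2/2}\big(e^{-it\lambda}q_j-\widetilde q_{j,t}\big)\,d\xi,
\]
where
\[
q_j=\partial_\eta^j\Big[\frac{-2\lambda\eta^2\,e^{\xi\eta-\eta^2/2}}{(\lambda-\eta)^2-\lambda^2\eta^2}\Big]_{\eta=0}.
\]
Both $q_j$ and $\widetilde q_{j,t}$ are polynomials in $\xi$ and $1/\lambda$, hence rational functions of $\lambda$.

Since $\widehat f$ is arbitrary, $\sum_le^{-it_l\lambda}\sum_j\alpha_{lj}q_j$ agrees on $(0,1)$ with a rational function of $\lambda$. The functions $1,e^{-it_1\lambda},\dots,e^{-it_n\lambda}$ are linearly independent over the rational functions. So $\sum_j\alpha_{lj}q_j=0$ for each $l$. As $\xi\to\infty$ we have $\lambda\to1$ and
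\[
q_j=-2j(j-1)\xi^{j-2}(1+o(1)).
\]
Thus $q_2,\dots,q_{k-1}$ are linearly independent, and all the $\alpha_{lj}$ vanish. This is a contradiction.
\end{proof}

Choose an $N$-dimensional space $\mathcal F$ of real elements of $\mathcal S_0$ on which $\mathcal L$ is an isomorphism onto $\R^N$. Since $\mathcal Q$ is quadratic, we can fix $\kappa>0$ such that
\begin{equation}\label{ball}
|\mathcal Q(f)|\le\kappa/3\quad\text{on}\quad\mathcal B:=\{f\in\mathcal F:|\mathcal Lf|\le\kappa\}.
\end{equation}

\subsection{The high frequency limit}

Let $\mathbb X$ be the real Banach space of sequences $V=(V_m)_{m\in\mathbb Z}$ such that
\[
V_0\in X,\qquad V_m\in Y\ \ (m\ne0),\qquad V_{-m}=\overline{V_m},\qquad\|V\|=\sum_m\|V_m\|_X<\infty.
\]
Since $Y$ is a closed ideal, $\mathbb X$ is an algebra for the product $(VW)_m=\sum_{p+q=m}V_pW_q$. Define a bounded operator $\mathbb A$ on $\mathbb X$ by
\[
(\mathbb AV)_0=AV_0,\qquad(\mathbb AV)_m=-i\sgn(m)V_m\quad(m\neq0).
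\]
For $K>0$ let
\[
\Pi_KV=\sum_mV_m(x)e^{imKx}.
\]
This is an algebra homomorphism of norm at most $1$ from $\mathbb X$ to the real elements of $X$, and $J_j\Pi_KV=J_jV_0$.

\begin{lemma}\label{Klimit}
As $K\to\infty$, $A\Pi_KV-\Pi_K\mathbb AV\to0$ in $X$, uniformly for $V$ in compact subsets of $\mathbb X$.
\end{lemma}

\begin{proof}
The operators $A\Pi_K-\Pi_K\mathbb A$ are uniformly bounded, so it suffices to prove convergence on a dense set. We may thus assume that $V$ has finitely many nonzero entries and that $\widehat{V_m}\in C_0^\infty$ for $m\ne0$. The Fourier transform of the difference is
\[
-i\sum_{m\ne0}\big(\omega(\xi)-\sgn(m)\big)\widehat{V_m}(\xi-mK).
\]
The function $\omega(\xi)-\sgn(\xi)$ and all its derivatives tend to $0$ as $|\xi|\to\infty$, and the lemma follows.
\end{proof}

For $f\in\mathcal B$ and small $\ve>0$, let $V=V^f$ be the solution in $\mathbb X$ of $V'=\mathbb A(V+\frac12V^2)$ with
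\begin{equation}\label{data}
V_0(0)=w+\ve^2f,\qquad V_{\pm1}(0)=\ve\psi^{1/2},\qquad V_{\pm2}(0)=\tfrac12\ve^2\psi,
\end{equation}
and $V_m(0)=0$ for $|m|\ge3$. Here
\[
w=-\ve^2\psi-\tfrac34\ve^4\psi^2.
\]
The second harmonic in \eqref{data} is chosen as in the classical Stokes expansion. By Lemma \ref{ODE}(ii) with $U=0$, the solution exists on $[0,T]$ and $\|V\|=O(\ve)$.

\begin{lemma}\label{expansion}
Uniformly for $f\in\mathcal B$, $\ \Gamma V_0=\ve^4\big(-\mathcal Lf+\mathcal Q(f)\big)+O(\ve^5)$.
\end{lemma}

\begin{proof}
All the estimates below hold in the norm of $X$, uniformly for $t\in[0,T]$ and $f\in\mathcal B$. In components the system is
\begin{align}
V_0'&=A\big(V_0+\tfrac12V_0^2+\rho\big),\qquad\rho=\sum_{m\ge1}|V_m|^2,\label{V0}\\
V_m'&=-iV_m-\tfrac i2(V^2)_m,\qquad m\ge1.\label{Vm}
\end{align}
Since $\|V^2\|=O(\ve^2)$, Duhamel's formula gives $\|V_0\|_X+\sum_{m\ge2}\|V_m\|_X=O(\ve^2)$. Up to an error $O(\ve^3)$ in $\mathbb X$, the square $V^2$ therefore consists of the products of $V_1$ and $V_{-1}$, and these occur only for $m=0,\pm2$. Using \eqref{Vm} again,
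\[
\sum_{m\ge3}\|V_m\|_X=O(\ve^3),\qquad V_1=\ve\psi^{1/2}e^{-it}+O(\ve^3).
\]
Then $V_2'=-iV_2-\frac i2\ve^2\psi e^{-2it}+O(\ve^3)$, and by \eqref{data},
\[
V_2=\tfrac12\ve^2\psi e^{-2it}+O(\ve^3).
\]
Next, $\frac12(V^2)_1=V_0V_1+\overline{V_1}V_2+O(\ve^5)$, and $V_0$ is real. Hence
\[
\partial_t|V_1|^2=2\operatorname{Im}\big(\overline{V_1}^{\,2}V_2\big)+O(\ve^6)=O(\ve^5).
\]
We conclude that $\rho=\ve^2\psi+\frac14\ve^4\psi^2+O(\ve^5)$. By the choice of $w$,
\[
w+\tfrac12w^2+\rho=O(\ve^5).
\]

By \eqref{V0}, the function $z=V_0-w=O(\ve^2)$ solves
\[
z'=A\big(z+wz+\tfrac12z^2\big)+O(\ve^5),\qquad z(0)=\ve^2f.
\]
Duhamel's formula gives first $z=\ve^2e^{tA}f+O(\ve^4)$, and then
\[
z=\ve^2e^{tA}f+\ve^4\int_0^te^{(t-\tau)A}A\Big(-\psi\,e^{\tau A}f+\tfrac12(e^{\tau A}f)^2\Big)d\tau+O(\ve^5).
\]
Both $w$ and $e^{tA}f$ belong to $Y$, so they are annihilated by $\Gamma$. The lemma follows.
\end{proof}

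\subsection{End of the proof}

By Lemma \ref{expansion} and \eqref{ball}, we can fix $\ve$, as small as we wish, such that
\begin{equation}\label{twothirds}
|\ve^{-4}\Gamma V_0^f+\mathcal Lf|\le2\kappa/3,\qquad f\in\mathcal B.
\end{equation}
Take a real $\chi\in C_0^\infty$ equal to $1$ near the origin. Let $u^f$ be the solution of \eqref{rBO} with the real datum
\[
\varphi^f=\chi(x/K)\,\Pi_KV^f(0)\in C_0^\infty(\R).
\]
We compare $u^f$ with $U=\Pi_KV^f$ as $K\to\infty$.

The functions in \eqref{data} are Schwartz functions and modulations are isometries of $Y$. Hence $\varphi^f-U(0)\to0$ in $Y$, uniformly on $\mathcal B$. Moreover
\[
U'-Ag(U)=(\Pi_K\mathbb A-A\Pi_K)\big(V^f+\tfrac12(V^f)^2\big).
\]
The map $(t,f)\mapsto V^f(t)$ is continuous on the compact set $[0,T]\times\mathcal B$. So by Lemma \ref{Klimit} the right side tends to $0$ in $X$, uniformly on that set. Lemma \ref{ODE}(ii) now shows that $u^f-U\to0$ in $C([0,T];X)$, uniformly on $\mathcal B$.

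Since $\Gamma U=\Gamma V_0^f$, it follows from \eqref{twothirds} that, for large $K$,
\[
|\ve^{-4}\Gamma u^f+\mathcal Lf|\le\kappa,\qquad f\in\mathcal B.
\]
Thus the continuous map
\[
f\longmapsto f+\ve^{-4}(\mathcal L|_{\mathcal F})^{-1}\Gamma u^f
\]
sends the ball $\mathcal B$ into itself. By Brouwer's theorem it has a fixed point $f$, and then $\Gamma u^f=0$. Hence $u^f(t_l)\in Y\subset L^2_r$ for $l=1,\dots,n$. Also $u^f(t)\in H^s$ for every $s$ and $t$, because $\varphi^f\in C_0^\infty$.

It remains to check the size and the mean of the datum. For large $K$ we have $\|\varphi^f\|_X\le C\ve$, with $C$ independent of $\ve$ and $K$. This controls $\|\varphi^f\|_{L^\infty}+\|\varphi^f\|_{L^2_r}$. Since $Y\subset L^1$ and $\int f\,dx=0$, the Riemann--Lebesgue lemma gives, uniformly on $\mathcal B$,
\[
\lim_{K\to\infty}\int\varphi^f\,dx=\int w\,dx=-\ve^2\int\psi\,dx-\tfrac34\ve^4\int\psi^2dx<0.
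\]
Taking $\ve$ small and then $K$ large completes the proof. \qed

\end{document}
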